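# Entanglement and EPR correlations of the injected nondegenerate parametric oscillator at all pump and injection levels

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the triply resonant nondegenerate optical parametric oscillator with injected signal, without assuming weak injection or eliminating the pump mode. In the linearized theory we prove that the signal and idler outputs are entangled at every frequency, for all pump strengths, injection levels and damping rates. At zero frequency they always exhibit the Einstein-Podolsky-Rosen paradox. The product of inferred variances is less than $(1+\sqrt5)/(2G-1)$, where $G$ is the signal power gain, however bright the beams are, and this constant is optimal. We then prove that the full quantum model reproduces these predictions with an error of first order in the nonlinearity. This holds in the steady state in explicit regions on both sides of threshold, and over long times for all parameters. Finally, we show without approximation that the steady-state outputs are entangled for any strength of the nonlinearity.

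## I. INTRODUCTION

A nonlinear crystal in a pumped cavity is the standard source of entangled light beams. The nondegenerate optical parametric oscillator (NOPO) provided the first realization [1] of the Einstein-Podolsky-Rosen (EPR) paradox in the form proposed by Reid [2], now also called steering. A coherent signal injected into one down-converted mode fixes the phases of both and makes them bright. It also depletes the pump and couples pump noise into the outputs, so one may ask how much injection and pumping the quantum correlations can tolerate.

Most theoretical work concerns the uninjected device. Reid and Drummond predicted EPR correlations above threshold [3], and Villar *et al.* compared the linearized theory of that regime with simulations and measurements [4]. With the pump adiabatically eliminated, Kheruntsyan and Petrosyan found the exact intracavity Wigner function [5], and Kryuchkyan and Manukyan followed the intracavity entanglement through threshold [6]. Dechoum *et al.* calculated nonlinear corrections to the output spectra perturbatively [7].

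We know of no exact steady state with injection. Coutinho dos Santos *et al.* [8] found entanglement and EPR correlations between intense outputs for weak injection at selected operating points. They tested their expansion against stochastic integration, and reported that it failed for the phase sum above threshold. Yu and Wang studied two-color entanglement in the same system [9], and Wang and Li treated injection of both modes [10]. The closest work to ours is that of Olsen [11], who evaluated the three-mode linearized spectra numerically for three sets of damping rates. He found that the injection controls the direction of steering, and saw no steering between pump and idler in the range examined.

Rigorous control of linearization has been developed in other settings. Finite-time results go back to Hepp [12], and Ikeda gives one for a dissipative lattice [13]. Kuo *et al.* [14] proved that Gaussian stationary states are stable under weak Kerr interactions, using a dissipative contraction condition. Above threshold the injected NOPO can have several classical fixed points, so its dynamics is not globally contracting.

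In this work we replace sampled parameters by proofs for all parameters, and numerical tests of linearization by an error bound. Sections III–V establish entanglement at all frequencies and give the complete zero-frequency diagram of pairwise steering, with a sharp bound on the EPR product. Section VI carries these results over to the nonlinear model. Section VII treats arbitrary nonlinearity, for which no expansion is available.

## II. HAMILTONIAN AND EQUATIONS OF MOTION

The pump, signal and idler modes have operators $\hat a_0,\hat a_1,\hat a_2$. They are resonant, and each is damped through an output mirror at a rate $\gamma_j>0$. In the rotating frame, with $\hbar=1$,

$$
\hat H=i\chi\,\hat a_0\hat a_1^\dagger\hat a_2^\dagger+i\mathcal E_0\hat a_0^\dagger+i\mathcal E_1\hat a_1^\dagger+\text{H.c.},
\tag{1}
$$

where the phases are chosen so that $\chi,\mathcal E_0,\mathcal E_1>0$. Observables evolve under

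$$
\mathcal L\hat O=i[\hat H,\hat O]+\sum_j\gamma_j\left(2\hat a_j^\dagger\hat O\hat a_j-\hat n_j\hat O-\hat O\hat n_j\right),\qquad \hat n_j=\hat a_j^\dagger\hat a_j .
\tag{2}
$$

The operator $\hat N=2\hat n_0+\hat n_1+\hat n_2$ commutes with the cubic term. Damping lowers it at a rate of order $\hat N$, while driving changes it at a rate of order $\hat N^{1/2}$. Hence $\mathcal L\hat N^k\le C_k-c_k\hat N^k$. This is the standard condition for the evolution to be well defined and to have stationary states with finite photon-number moments [15]. A *steady state* means any such state. We do not need uniqueness.

We fix a unit of time and define

$$
\epsilon=\frac{\chi}{\sqrt{\gamma_0\gamma_1\gamma_2}},\qquad
\hat A_j=\epsilon\sqrt{\gamma_j}\,\hat a_j,\qquad
\mu=\frac{\epsilon\mathcal E_0}{\sqrt{\gamma_0}},\qquad
\nu=\frac{\epsilon\mathcal E_1}{\sqrt{\gamma_1}} .
\tag{3}
$$

The uninjected threshold is $\mu=1$. For $\gamma_1=\gamma_2=1$, the parameters of Ref. [8] are $g=\epsilon/\sqrt2$, $\mu_0=\mu$, $\mu_1=\nu/\sqrt2$ and $\gamma_r=\gamma_0$.

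The exact Langevin equations are $d\hat A_j/dt=\gamma_j\hat F_j+\sqrt2\,\epsilon\gamma_j\hat b_j^{\rm in}$, with vacuum inputs and

$$
\hat F_0=\mu-\hat A_0-\hat A_1\hat A_2,\qquad
\hat F_1=\nu-\hat A_1+\hat A_0\hat A_2^\dagger,\qquad
\hat F_2=-\hat A_2+\hat A_0\hat A_1^\dagger .
\tag{4}
$$

Up to constant reflected amplitudes, the outputs are $\hat b_j=\sqrt{2\gamma_j}\,\hat a_j-\hat b_j^{\rm in}$ [16]. Their quadratures are $\hat X_j=\hat b_j+\hat b_j^\dagger$ and $\hat Y_j=-i(\hat b_j-\hat b_j^\dagger)$. A homodyne measurement with a real filter $f$ records $\hat X_j[f]=\int f\hat X_j\,dt$ or $\hat Y_j[f]$. The vacuum variance is one when $\|f\|_2=1$.

## III. STEADY-STATE MEAN FIELDS

The classical equations are $\dot A_j=\gamma_jF_j$. A fixed point has $A_2=A_0A_1^*$, and hence $A_0(1+|A_1|^2)=\mu$ and $A_1(1-|A_0|^2)=\nu$. All fixed points are therefore real. We write them as

$$
(A_0,A_1,A_2)=(p,s,ps),\qquad q=p^2,\qquad\sigma=s^2,
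$$

with

$$
\mu=p(1+\sigma),\qquad \nu=s(1-q).
\tag{5}
$$

The function $p[1+\nu^2/(1-p^2)^2]$ increases from zero to infinity on $0<p<1$. Exactly one fixed point thus has $p<1$, and we call it the *operating point*. The others are finite in number and have $p>1$.

Equation (5) maps the strip $0<q<1$, $\sigma>0$ one-to-one onto all $\mu,\nu>0$. Using $q$ and $\sigma$ as parameters avoids the quintic equation met in Refs. [8,11].

The mean idler output flux is $2q\sigma/\epsilon^2$. The ratio of outgoing to injected signal amplitude is $2s/\nu-1$, so the power gain is

$$
G=\left(\frac{1+q}{1-q}\right)^2 .
\tag{6}
$$

The deviations $\delta_j$ of $A_j$ from the operating point obey

$$
\frac12\frac{d}{dt}\sum_j\frac{|\delta_j|^2}{\gamma_j}
=-\sum_j|\delta_j|^2+2p\,\mathrm{Re}(\delta_1\delta_2)+\mathrm{Re}(\delta_0^*\delta_1\delta_2).
\tag{7}
$$

The quadratic part is negative definite, so the operating point is linearly stable for all damping rates.

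## IV. CORRELATIONS AND NOISE SPECTRA

On linearizing Eq. (4), the amplitude and phase fluctuations decouple. At frequency $\Omega$, the matrices $S_{x,y}=2M_{x,y}^{-1}-1$ map input to output quadratures, where

$$
M_{x,y}=\begin{pmatrix}d_0&ps&s\\-ps&d_1&\mp p\\-s&\mp p&d_2\end{pmatrix},\qquad d_j=1-\frac{i\Omega}{\gamma_j}.
\tag{8}
$$

The upper sign always refers to $x$. The output spectral matrices are $V^{x,y}=S_{x,y}S_{x,y}^\dagger$.

Since $M_x+M_y^\dagger=2$, we have $S_xS_y^\dagger=1$, and therefore

$$
V^xV^y=1 .
\tag{9}
$$

Writing $m=M^{-1}$, we also have $V=1+2m(2-M-M^\dagger)m^\dagger$, that is,

$$
V^{x,y}_{jk}=\delta_{jk}\pm4p\,(m_{j1}m_{k2}^*+m_{j2}m_{k1}^*).
\tag{10}
$$

Block inversion of Eq. (8) gives the entries we need:

$$
\begin{pmatrix}m_{11}&m_{12}\\m_{21}&m_{22}\end{pmatrix}
=\frac{1}{\Lambda_1\Lambda_2-\kappa_{x,y}^2}
\begin{pmatrix}\Lambda_2&\pm\kappa_{x,y}\\ \pm\kappa_{x,y}&\Lambda_1\end{pmatrix},
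\qquad
m_{0k}=-\frac{s(p\,m_{1k}+m_{2k})}{d_0},
\tag{11}
$$

for $k=1,2$, with

$$
\Lambda_1=d_1+\frac{q\sigma}{d_0},\qquad \Lambda_2=d_2+\frac{\sigma}{d_0},\qquad \kappa_{x,y}=p\left(1\mp\frac{\sigma}{d_0}\right).
$$

The analytical spectra of Ref. [8] correspond to $\gamma_1=\gamma_2$ and $d_0=1$, which is the limit $\gamma_0\to\infty$.

## V. QUANTUM ENTANGLEMENT AND THE EPR PARADOX

### A. Entanglement at every frequency

Every separable state of signal and idler, Gaussian or not, satisfies [17]

$$
\mathrm{Var}\big(\hat X_1[f_1]+\hat X_2[f_2]\big)+\mathrm{Var}\big(\hat Y_1[g_1]+\hat Y_2[g_2]\big)
\ge2\left|\int(f_1g_1-f_2g_2)\,dt\right| .
\tag{12}
$$

Let $\tilde V^{x,y}$ be the signal–idler blocks of $V^{x,y}$, and let $Z=\mathrm{diag}(1,-1)$. For filters concentrated at frequencies $\pm\Omega$, with complex amplitude vectors $u$ and $v$, Eq. (12) becomes

$$
u^\dagger\tilde V^xu+v^\dagger\tilde V^yv\ge2\,|\mathrm{Re}\,u^\dagger Zv| .
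$$

The choice $v=(\tilde V^y)^{-1}Zu$ violates this inequality for some $u$ whenever $\tilde V^xZ\tilde V^yZ$ has an eigenvalue below one.

By Eq. (9), $\tilde V^x\tilde V^y-1$ has rank at most one. Inserting the two factors $Z$ leaves the determinant of $\tilde V^x\tilde V^y$ unchanged and lowers its trace by $4\,\mathrm{Re}(V^x_{12}V^{y*}_{12})$. Therefore

$$
\det(\tilde V^xZ\tilde V^yZ-1)=4\,\mathrm{Re}(V^x_{12}V^{y*}_{12}).
\tag{13}
$$

The eigenvalues are real, so it is enough to show that the right side is negative.

From Eqs. (10) and (11), $V_{12}^{x,y}$ is a positive multiple of $\pm(\Lambda_2\Lambda_1^*+|\kappa_{x,y}|^2)$. Put $\tau=\sigma/|d_0|^2$ and $r=q(1+\sigma\tau)$, so that $|\kappa_{x,y}|^2=r\mp2q\tau$. Then Eq. (13) is a positive multiple of

$$
4q^2\tau^2-|\Lambda_2\Lambda_1^*+r|^2 .
$$

Now $\mathrm{Re}\,\Lambda_1=1+q\tau$ and $\mathrm{Re}\,\Lambda_2=1+\tau$. Bounding a modulus by a real part, and then using the inequality of the means, we find

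$$
\begin{aligned}
|\Lambda_2\Lambda_1^*+r|
&\ge|\Lambda_1|\,\mathrm{Re}\!\left(\Lambda_2+\frac{r}{\Lambda_1^*}\right)
=|\Lambda_1|(1+\tau)+\frac{r(1+q\tau)}{|\Lambda_1|}\\
&\ge2\sqrt{r(1+\tau)(1+q\tau)}>2q\tau .
\end{aligned}
\tag{14}
$$

**Result 1.** *In the linearized theory, the signal and idler outputs are entangled at every frequency, for all positive $\mu$, $\nu$ and $\gamma_j$.*

### B. The steering diagram

We now set $\Omega=0$. Reid's product for inferring beam $k$ from beam $j$ is

$$
E_{k|j}=\left(V^x_{kk}-\frac{(V^x_{jk})^2}{V^x_{jj}}\right)\left(V^y_{kk}-\frac{(V^y_{jk})^2}{V^y_{jj}}\right).
\tag{15}
$$

We say that $j$ steers $k$ if $E_{k|j}<1$. Statements below that steering is absent refer only to this criterion.

Let $l$ be the third beam. By Eq. (9), the $(j,k)$ block of $V^x$ has determinant $V^y_{ll}\det V^x$, and likewise with $x$ and $y$ exchanged. Thus

$$
E_{k|j}=\Pi_l/\Pi_j,\qquad \Pi_j=V^x_{jj}V^y_{jj},
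\tag{16}
$$

a relation known for pure three-mode Gaussian states [18]. It remains to order the three $\Pi_j$.

With $\Delta=1-q+\sigma(1+3q)$, Eqs. (10) and (11) give

$$
\begin{aligned}
V^x_{00}&=1+\frac{16q\sigma(1+q)}{\Delta^2},&V^y_{00}&=1,\\
V^x_{11}&=1+\frac{8q(1-\sigma^2)}{\Delta^2},&V^y_{11}&=1+\frac{8q}{(1-q)^2}=2G-1,\\
V^x_{22}&=1+\frac{8q(1+q\sigma)(1-\sigma)}{\Delta^2},&V^y_{22}&=1+\frac{8q(1+q\sigma)}{(1+\sigma)(1-q)^2}.
\end{aligned}
\tag{17}
$$

Multiplying out, we obtain

$$
\begin{aligned}
\Pi_1-\Pi_0&=\frac{16q\left[(1+q)^2+q(1-q)(3+q)\sigma+4q^2\sigma^2\right]}{\Delta^2(1-q)^2},\\
\Pi_1-\Pi_2&=\frac{16q\sigma\left[1+6q+q^2+\sigma(1-q)^2\right]}{\Delta^2(1-q)(1+\sigma)},\\
\Pi_2-\Pi_0&=\frac{16q\,\Phi}{\Delta^2(1-q)^2(1+\sigma)},
\end{aligned}
\tag{18}
$$

where

$$
\Phi=(1+q)^2+4q^2\sigma-(1-6q+q^2)\sigma^2+4q^2\sigma^3 .
\tag{19}
$$

The first two differences are always positive, and the third has the sign of $\Phi$.

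To find the strength of the paradox, note that $(2G-1)E_{2|1}=V^x_{00}/V^x_{11}$. We have

$$
\Delta^2\left[(1+\sqrt5)V^x_{11}-V^x_{00}\right]=c_0+2c_1\sigma+c_2\sigma^2,
$$

with

$$
\begin{aligned}
c_0&=\sqrt5+(8+6\sqrt5)q+\sqrt5\,q^2,\\
c_1&=\sqrt5-(8-2\sqrt5)q-(8+3\sqrt5)q^2,\\
c_2&=\sqrt5-(8+2\sqrt5)q+9\sqrt5\,q^2 .
\end{aligned}
$$

Here $c_0>0$, and

$$
c_0c_2-c_1^2=16q(1-q)\left[\sqrt5-8q+(4+3\sqrt5)q^2\right]>0,
$$

because the bracket has discriminant $4-16\sqrt5<0$. Hence $V^x_{00}/V^x_{11}<1+\sqrt5$. As $q\to1$ this ratio tends to $2\sigma(2+\sigma)/(1+\sigma^2)$, which equals $1+\sqrt5$ at $\sigma=(1+\sqrt5)/2$.

**Result 2.** *In the linearized theory at zero frequency, for all positive $\mu$, $\nu$ and $\gamma_j$,*

$$
E_{2|1}<\min\left\{1,\ \frac{1+\sqrt5}{2G-1}\right\},
\tag{20}
$$

*and the constant $1+\sqrt5$ cannot be lowered. The signal also steers the pump. The pump and idler never steer each other. The signal is steered by the idler exactly when $\Phi>0$, and by the pump exactly when $\Phi<0$.*

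Since $G$ does not depend on $\sigma$, brightness places no floor under the EPR product. For fixed $\mu>1$ and $\nu\to0$, for example,

$$
E_{2|1}\simeq\frac{\nu^2(\mu+1)}{4[1+(\mu-1)^2]} .
$$

Signal and idler steer each other whenever $\sigma\le1$. They also do so whenever $G\ge2$, which is equivalent to $1-6q+q^2\le0$. At any fixed pump, $q=\mu^2/(1+\sigma)^2$ gives $\Phi\to-\infty$ as $\nu\to\infty$, so strong injection always makes their steering one-way.

This accounts, at zero frequency, for the missing pump–idler steering in Ref. [11], and for the two pairs changing character at the same injection. For the parameters of Figs. 1 and 3 of that work, $\Phi=0$ lies at $\mathcal E_1/\mathcal E_0\approx1.30$ and $0.78$. The crossovers reported there, after minimization over frequency, are $1.28$ and $0.78$.

## VI. VALIDITY OF THE LINEARIZED THEORY

Linear stability does not by itself justify Sec. IV. The quantum state might give weight to distant regions of phase space, and a weight of order $\epsilon^2$ would already change the variances by order one. We exclude this in three situations, with $\mu,\nu,\gamma_j$ held fixed as $\epsilon\to0$.

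**(a)** The oscillator is in a steady state and $\mu\le1$. The injection and the damping rates are arbitrary.

**(b)** The oscillator is in a steady state, $\gamma_1=\gamma_2=1<\gamma_0$, and

$$
\mu^2<2(\gamma_0-1)\left(1-\nu/\sqrt{\gamma_0}\right).
\tag{21}
$$

Every pump and injection level satisfies this for sufficiently large $\gamma_0$.

**(c)** The parameters are arbitrary. The oscillator starts at $t=0$ in the coherent state at the operating point and is observed during $K\ln(1/\epsilon)\le t\le\epsilon^{-L}$. Here $L>0$ is any fixed number and $K$ is a sufficiently large constant.

Let $\delta\hat a_j$ be the deviation of $\hat a_j$ from its classical operating value. The appendices prove that in each case, for small $\epsilon$,

$$
\Big\langle\Big(1+\sum_j\delta\hat a_j^\dagger\delta\hat a_j\Big)^2\Big\rangle\le C .
\tag{22}
$$

In case (c) this holds for all $0\le t\le\epsilon^{-L}$. From here on, $C$ and $c$ denote positive constants independent of $\epsilon$, whose values may change from line to line.

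Collect the $\delta\hat a_j$ and their adjoints in a vector $\hat{\mathbf a}$. The exact Langevin equations read

$$
\frac{d\hat{\mathbf a}}{dt}=\mathsf J\hat{\mathbf a}+\text{(input noise)}+\chi\hat{\mathbf R},
$$

where $\mathsf J$ is the linearized drift. The entries of $\hat{\mathbf R}$ are $-\delta\hat a_1\delta\hat a_2$, $\delta\hat a_0\delta\hat a_2^\dagger$, $\delta\hat a_0\delta\hat a_1^\dagger$ and their adjoints. Let $\hat{\mathbf a}_{\rm lin}$ be the stationary solution of the linear equation with the same noise. Then

$$
(\hat{\mathbf a}-\hat{\mathbf a}_{\rm lin})(t)=e^{\mathsf J(t-t_0)}(\hat{\mathbf a}-\hat{\mathbf a}_{\rm lin})(t_0)+\chi\int_{t_0}^te^{\mathsf J(t-t')}\hat{\mathbf R}(t')\,dt' .
\tag{23}
$$

We estimate this in the seminorm $\|\hat O\|=\langle\hat O^\dagger\hat O\rangle^{1/2}$. Equation (22) bounds $\|\hat{\mathbf R}\|$, and Eq. (7) shows that $e^{\mathsf Jt}$ decays exponentially. The last term of Eq. (23) is therefore at most $C\epsilon$. The first term vanishes as $t_0\to-\infty$ in a steady state, and is at most $C\epsilon$ in case (c).

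A filtered output quadrature thus differs from its linear counterpart by at most $C\epsilon\|f\|_1$ in this seminorm. The linear fluctuation has seminorm at most $C\|f\|_2$, because $S_{x,y}(\Omega)$ is bounded. The Cauchy–Schwarz inequality now gives the following.

**Result 3.** *In each of cases (a)–(c) there are constants $C$ and $\epsilon_0$ with this property. For $\epsilon<\epsilon_0$, and normalized filters with $\|f\|_1\le\ell\le1/\epsilon$, every variance and covariance of the filtered output quadratures differs from its linearized value by at most $C\epsilon\ell$.*

For a measurement of duration $T$ we may take $\ell=\sqrt T$. The inequalities of Results 1 and 2 are strict, so they hold in the linear theory for a large finite $T$. They then hold in the full model for all sufficiently small $\epsilon$, with output fluxes of order $\epsilon^{-2}$. No Gaussian assumption is involved, since the criteria (12) and (15) apply to any state.

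For the above-threshold example of Ref. [8], $\mu_0=2$ and $\mu_1=0.2$, Eq. (21) holds for $\gamma_r\ge3.4$. Case (c) applies at any $\gamma_r$. In these settings the three-mode linear theory becomes exact as $g\to0$, including for the phase sum. The discrepancy reported there may come from the limit $d_0=1$ or from finite $g$. We cannot decide between these, since $g$ and $\gamma_r$ are not given for the simulations.

## VII. ARBITRARY NONLINEARITY

We now take any steady state, with no restriction on $\chi$. Stationarity of $\hat n_0+\hat n_2$ gives

$$
\mathcal E_0\,\mathrm{Re}\langle\hat a_0\rangle=\gamma_0\langle\hat n_0\rangle+\gamma_2\langle\hat n_2\rangle .
\tag{24}
$$

If $\langle\hat a_0\rangle$ vanished, the pump and idler would be in vacuum. This would contradict the stationary equation $\mathcal E_0=\gamma_0\langle\hat a_0\rangle+\chi\langle\hat a_1\hat a_2\rangle$. Hence $\langle\hat a_0\rangle\neq0$.

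Choose a smooth real function $\varphi$ of compact support with $\|\varphi''\|_2=1$. Define the output modes

$$
\hat B_j=\int f\,\hat b_j\,dt,\qquad f(t)=T^{-1/2}\varphi''(t/T).
$$

They have zero mean, because $\int f\,dt=0$. We find their second moments as $T\to0$.

By input–output theory [16], $\langle\hat B_j\hat B_k\rangle$ and $\langle\hat B_j^\dagger\hat B_k\rangle$ have the form

$$
2\sqrt{\gamma_j\gamma_k}\iint f(t)f(t')\,\mathcal K(t-t')\,dt\,dt' .
$$

The kernel $\mathcal K$ is, respectively, the time-ordered correlation $\langle\hat a_j(t)\hat a_k(t')\rangle$ or the correlation $\langle\hat a_j^\dagger(t)\hat a_k(t')\rangle$. By the regression theorem and the finiteness of the moments, it is continuous and has bounded derivatives on each side of zero. Denote jumps at zero by square brackets. Integration by parts gives

$$
\iint ff\mathcal K=
\begin{cases}
-[\mathcal K']\,\|\varphi'\|_2^2\,T^2+O(T^3)&\text{in general},\\[2pt]
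[\mathcal K''']\,\|\varphi\|_2^2\,T^4+O(T^5)&\text{if }[\mathcal K']=0 .
\end{cases}
\tag{25}
$$

A jump in $\mathcal K''$ does not contribute, since $\int\varphi\varphi'=0$.

The jumps follow from stationarity and the product rule

$$
\mathcal L(\hat O\hat P)=(\mathcal L\hat O)\hat P+\hat O\,\mathcal L\hat P+\sum_i2\gamma_i[\hat a_i^\dagger,\hat O][\hat P,\hat a_i].
\tag{26}
$$

For the time-ordered kernel,

$$
[\mathcal K']=\langle(\mathcal L\hat a_j)\hat a_k+(\mathcal L\hat a_k)\hat a_j\rangle=\langle[\mathcal L\hat a_k,\hat a_j]\rangle .
$$

This is $-\chi\langle\hat a_0\rangle$ for $(j,k)=(1,2)$, and zero for $j=k$.

For the kernel of $\langle\hat B_2^\dagger\hat B_2\rangle$, write $\hat O_n=\mathcal L^n\hat a_2$. Then $[\mathcal K']=\langle\mathcal L\hat n_2\rangle=0$. Applying Eq. (26) to $\hat O_2^\dagger\hat O_0+\hat O_0^\dagger\hat O_2$, and then to $\hat O_1^\dagger\hat O_1$, gives

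$$
\begin{aligned}
[\mathcal K''']&=\langle\hat O_3^\dagger\hat O_0+\hat O_0^\dagger\hat O_3\rangle
=-\langle\hat O_2^\dagger\hat O_1+\hat O_1^\dagger\hat O_2\rangle\\
&=\sum_i2\gamma_i\langle[\hat O_1,\hat a_i]^\dagger[\hat O_1,\hat a_i]\rangle
=2\gamma_1\chi^2\langle\hat n_0\rangle .
\end{aligned}
$$

The signal is treated in the same way. We conclude that

$$
\begin{aligned}
|\langle\hat B_1\hat B_2\rangle|&=2\chi\sqrt{\gamma_1\gamma_2}\,|\langle\hat a_0\rangle|\,\|\varphi'\|_2^2\,T^2+O(T^3),\\
\langle\hat B_j^\dagger\hat B_j\rangle&=4\chi^2\gamma_1\gamma_2\langle\hat n_0\rangle\,\|\varphi\|_2^2\,T^4+O(T^5).
\end{aligned}
\tag{27}
$$

Also $\langle\hat B_j^2\rangle=O(T^3)$, and $\langle\hat B_1^\dagger\hat B_2\rangle=O(T^4)$ by the Cauchy–Schwarz inequality.

Choose the idler phase so that $\langle\hat B_1\hat B_2\rangle>0$. The quadratures of these modes then satisfy

$$
\mathrm{Var}(\hat X_1-\hat X_2)+\mathrm{Var}(\hat Y_1+\hat Y_2)=4-8\langle\hat B_1\hat B_2\rangle+O(T^4),
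$$

which violates Eq. (12) for small $T$.

In the Reid product, $\langle\hat B_k^2\rangle$ enters the two factors with opposite signs and cancels at first order. The product is $1+4\langle\hat B_k^\dagger\hat B_k\rangle-8\langle\hat B_1\hat B_2\rangle^2+O(T^5)$. In both directions this equals

$$
1+16\chi^2\gamma_1\gamma_2\,T^4\left(\langle\hat n_0\rangle\|\varphi\|_2^2-2|\langle\hat a_0\rangle|^2\|\varphi'\|_2^4\right)+O(T^5).
\tag{28}
$$

The ratio $\|\varphi'\|_2^4/\|\varphi\|_2^2$ is at most one, and approaches one when $\varphi$ is a long sinusoidal wave packet.

**Result 4.** *In every steady state of Eq. (2), for any nonlinearity, pump, injection and damping rates, the signal and idler outputs are entangled. They exhibit the EPR paradox in both directions whenever $|\langle\hat a_0\rangle|^2>\langle\hat n_0\rangle/2$, that is, whenever more than half of the intracavity pump is coherent.*

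By Eq. (24), this condition holds if $\mathrm{Re}\langle\hat a_0\rangle$ is at least half of its empty-cavity value $\mathcal E_0/\gamma_0$. The violations in Result 4 are small and occur at high sideband frequencies. They are therefore compatible with one-way steering at $\Omega=0$.

## VIII. CONCLUSIONS

The injected oscillator does not need weak injection, or any particular pump level, to produce bright EPR beams. At weak nonlinearity the signal steers the idler at every operating point, and the gain alone bounds the EPR product through Eq. (20). We have proved this for the nonlinear model as well as for its linearization. The outputs remain entangled even when the nonlinearity is too strong for any expansion.

Our treatment assumes resonance, coherent driving and no internal losses. We have not evaluated the constants in Result 3. For $\mu>1$ outside case (b), that result covers times up to any power of $1/\epsilon$, and its extension to the strict steady state remains open.

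## APPENDIX A: BOUND ON THE STEADY-STATE FLUCTUATIONS

We apply the Lyapunov method for stochastic equations [19] to a positive phase-space density. Write $A_j=x_j+iy_j$ and $z=(x,y)$. Let $v(z)$ be the classical velocity field, $J(z)$ its Jacobian and $z_*$ the operating point.

Averages over the Wigner function evolve with the generator

$$
v\cdot\nabla+\epsilon^2D_0:\nabla^2+\epsilon^4\mathcal T_0 .
$$

Here $D_0$ is diagonal with entries $\gamma_j^2/4$, and $\mathcal T_0$ is a constant combination of third derivatives.

We convolve the Wigner function with that of a squeezed vacuum of covariance $\epsilon^2\Sigma$. The matrix $\Sigma$ is diagonal, with entries $\gamma_j/(4\eta)$ for $x_j$ and $\eta\gamma_j/4$ for $y_j$, where $\eta>0$ is fixed. The result $Q$ is a generalized Husimi function [20]. It is nonnegative, being proportional to the overlap of the state with a displaced squeezed vacuum.

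The convolution replaces $z$ by $z-\epsilon^2\Sigma\nabla$ in the coefficients of the generator. Every nonlinear term of $v$ is a product of two distinct coordinates, so the exact generator for averages over $Q$ is

$$
\mathcal A=v\cdot\nabla+\epsilon^2D(z):\nabla^2+\epsilon^4\mathcal T,\qquad D(z)=D_0-J(z)\Sigma .
\tag{A1}
$$

Again $\mathcal T$ is a constant combination of third derivatives. We need only $Q\ge0$, and not positivity of $D$. Finite photon-number moments make $Q$ and its derivatives decay rapidly. In a steady state, therefore, $\langle\mathcal AH\rangle_Q=0$ for every smooth $H$ with polynomially bounded derivatives.

Suppose that a smooth function $U$, with classical rate of decrease $h=-v\cdot\nabla U$, has the following properties.

1. It satisfies $c|z-z_*|^2\le U\le C|z-z_*|^2$, and is a quadratic polynomial outside a compact set.
2. Everywhere $h\ge c|\nabla U|^2$, and $h>0$ except at fixed points. Near $z_*$ and outside a compact set, $h\ge cU$.
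3. At each fixed point other than $z_*$, $D:\nabla^2U<0$.

Put $u=1+U/\epsilon^2$. Property 1 gives $|\nabla U|^2\le C\epsilon^2u$. The third derivatives in Eq. (A1) contribute to $\mathcal Au^k/u^{k-1}$ terms of order $\epsilon^2$, $|\nabla U|/u$ and $|\nabla U|^3/(\epsilon^2u^2)$. Each of these is $O(\epsilon)$. Hence

$$
\frac{\mathcal Au^k}{ku^{k-1}}\le-\frac{h}{\epsilon^2}+D:\nabla^2U+C(1+|z|)\frac{|\nabla U|^2}{\epsilon^2u}+C\epsilon .
\tag{A2}
$$

We claim that, for a large constant $u_0$ and small $\epsilon$, the right side is at most $-c$ wherever $u\ge u_0$.

Outside a large compact set, the first term is at most $-c|z|^2/\epsilon^2$ and the others are $O(|z|)$. Inside that set, the third term is at most $h/(2\epsilon^2)$ once $u_0$ is large. Three regions then remain:

- Near $z_*$, we have $h/\epsilon^2\ge c(u_0-1)$, which dominates the bounded terms.
- Near another fixed point, property 3 supplies the negative sign.
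- Elsewhere $h\ge c$, and the first term dominates for small $\epsilon$.

This proves the claim. Where $u\le u_0$, Eq. (A2) gives $\mathcal Au^k\le C$. Consequently

$$
\mathcal Au^k\le C-cu^{k-1}
\tag{A3}
$$

everywhere. Averaging with $k=3$ gives $\langle u^2\rangle_Q\le C$.

The left side of Eq. (22) is the $Q$ average of a quartic polynomial in $(z-z_*)/\epsilon$ with coefficients independent of $\epsilon$. Thus Eq. (22) follows once $U$ has been constructed.

## APPENDIX B: GLOBAL STABILITY ANALYSIS

### 1. Case (a)

For $0<w<1$, take

$$
U=\frac{|\delta_0|^2}{\gamma_0}+\frac{w|\delta_1|^2}{\gamma_1}+\frac{(1-w)|\delta_2|^2}{\gamma_2}.
$$

The cubic terms cancel in $h$. What remains is a sum of quadratic forms in $\mathrm{Re}\,\delta$ and $\mathrm{Im}\,\delta$, with matrices

$$
\begin{pmatrix}2&ps(1-w)&sw\\ps(1-w)&2w&\mp p\\sw&\mp p&2(1-w)\end{pmatrix}.
$$

The upper sign gives the smaller determinant. Both matrices are positive definite if

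$$
4w(1-w)-q-\sigma\left[qw(1-w)+q(1-w)^3+w^3\right]>0 .
\tag{B1}
$$

The left side decreases with $q$, and $\mu\le1$ means $q\le(1+\sigma)^{-2}$. It is thus enough to check $q=(1+\sigma)^{-2}$.

For $\sigma\le1$, choose $w=1/2$. The left side of Eq. (B1) is

$$
1-q-\frac{\sigma(1+3q)}{8}\ge\frac{3\sigma}{4}-\frac{\sigma}{2}>0 .
$$

For $\sigma\ge1$, choose $w=1/(1+\sigma)\le1/2$. The left side is

$$
w\left\{4(1-w)-w-(1-w)\left[1-w(1-w)^2\right]\right\}\ge w(3-4w)>0 .
$$

Hence $h\ge c|z-z_*|^2$ everywhere. There are no other fixed points, and properties 1–3 hold.

### 2. Case (b)

We start from

$$
W=|\delta_1|^2+|\delta_2|^2-2p\,\mathrm{Re}(\delta_1\delta_2)+|F_0+\delta_0|^2+|F_0|^2 .
\tag{B2}
$$

It vanishes at $z_*$ and satisfies $W\ge(1-p)(|\delta_1|^2+|\delta_2|^2)+|\delta_0|^2/2$. Its derivatives with respect to $A_0^*,A_1^*,A_2^*$ are $-F_0$, $-F_1-2A_2^*F_0$ and $-F_2-2A_1^*F_0$. Therefore

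$$
-\frac{\dot W}{2}=|F_1+A_2^*F_0|^2+|F_2+A_1^*F_0|^2+\left(\gamma_0-|A_1|^2-|A_2|^2\right)|F_0|^2 .
\tag{B3}
$$

To control large amplitudes we use $N=2|A_0|^2/\gamma_0+|A_1|^2+|A_2|^2$, for which

$$
\begin{aligned}
\frac{\dot N}{2}&=-N+\nu x_1+2\mu x_0-2\left(1-\frac1{\gamma_0}\right)|A_0|^2\\
&\le-N+\nu\sqrt N+\frac{\mu^2\gamma_0}{2(\gamma_0-1)} .
\end{aligned}
\tag{B4}
$$

Condition (21) makes the last expression negative at $N=\gamma_0$. Hence there is an $N_1<\gamma_0$ such that $\dot N\le-cN$ for $N\ge N_1$. All fixed points lie in $N<N_1$.

Choose $N_1<N_2<N_3<\gamma_0$. On $N\le N_3$ we have $-\dot W\ge c|F|^2$ and $|\nabla W|\le C|F|$. Define

$$
U_0=W\psi(N)+\beta\,\theta(N),
$$

with smooth nonnegative functions $\psi$ and $\theta$. We take $\psi=1$ below $N_2$ and $\psi=0$ above $N_3$. We take $\theta$ nondecreasing, zero below $N_1$, and of unit slope above $N_2$. For large $\beta$, the second term makes $\dot U_0<0$ on $N_2\le N\le N_3$. In the remaining regions the sign follows from Eqs. (B3) and (B4). Thus $U_0$ has properties 1 and 2.

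It remains to secure property 3 at each fixed point $z_u$ with $p>1$. The classical equations for $y$ are exactly linear in $y$:

$$
\mathrm{Im}\,F=-\begin{pmatrix}1&x_2&x_1\\-x_2&1&x_0\\-x_1&x_0&1\end{pmatrix}y .
\tag{B5}
$$

At $z_u$ the displayed matrix has determinant $(1-q)(1+\sigma)<0$. It follows that $|y|\le C|F|$ near $z_u$. It also follows that the $3\times3$ linearized drift of $y$ has positive determinant, and hence a real eigenvalue $\lambda>0$.

Let $e$ be a corresponding real left eigenvector, and set $\xi=e\cdot y$ and $\rho=|z-z_u|$. Then

$$
\dot\xi=\lambda\xi+O(\rho|y|),\qquad
D(z_u):\nabla^2\xi^2=\frac12\sum_j\gamma_j(\gamma_j-\eta\lambda)e_j^2 .
\tag{B6}
$$

We choose the squeezing parameter $\eta$ so small that the last quantity is positive at every such point.

Near each $z_u$ we now put

$$
U=U_0-\beta'\xi^2\zeta(\rho).
$$

The smooth cutoff $0\le\zeta\le1$ equals one near $\rho=0$, vanishes for $\rho\ge\rho_0$, and satisfies $|\rho\zeta'|\le\rho_0$. It exists for every $\rho_0>0$ because $\int_0d\rho/\rho$ diverges. Property 3 holds for a large $\beta'$ that does not depend on $\rho_0$.

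Using $|v|\le C\rho$, $|y|\le\rho$ and Eq. (B6), we find

$$
\frac{d}{dt}(\xi^2\zeta)\ge-C\rho_0|y|^2\ge-C\rho_0|F|^2,\qquad|\nabla(\xi^2\zeta)|\le C|F| .
$$

For small $\rho_0$ the modification therefore preserves $h\ge c|F|^2$ and $|\nabla U|\le C|F|$ near $z_u$. It changes $U_0$ by only $O(\beta'\rho_0^2)$, so property 1 is preserved as well. All three properties now hold.

## APPENDIX C: LONG TIMES FOR ARBITRARY PARAMETERS

In case (c) we take $U=\sum_j|\delta_j|^2/\gamma_j$. By Eq. (7), $h\ge cU$ on some region $U\le4r_0$. There Eq. (A2) gives $\mathcal Au^2\le C-cu^2$. The initial $Q$ is a Gaussian of width $O(\epsilon)$ about $z_*$.

We first bound the weight outside this neighborhood. Let $\Theta(U)$ rise from zero at $U=r_0$ to one at $U=2r_0$ and be constant otherwise. In between, take $\Theta'\propto\omega^n$, where $\omega=(U-r_0)(2r_0-U)$ and $2n\ge L+8$. Then

$$
\mathcal A\Theta\le-c\omega^n+C\epsilon^2\omega^{n-1}+C\epsilon^4\omega^{n-2}\le C\epsilon^{2n}
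$$

in the transition region, and $\mathcal A\Theta=0$ elsewhere. The $Q$ probability of $U\ge2r_0$ is therefore at most $C\epsilon^{2n}(1+t)$, which is at most $C\epsilon^8$ for $t\le\epsilon^{-L}$.

Next let $H$ be $u^2$ times a smooth cutoff that equals one for $U\le2r_0$ and zero for $U\ge4r_0$. It obeys

$$
\mathcal AH\le C-cH+C\epsilon^{-4}\,\mathbf 1_{U\ge2r_0},
$$

so $\langle H\rangle_Q\le C$ over the same times.

Finally, the function $N=2|A_0|^2/\gamma_0+|A_1|^2/\gamma_1+|A_2|^2/\gamma_2$ satisfies $v\cdot\nabla N\le C-cN$. Hence $\mathcal AN^4\le C-cN^4$, and $\langle|z|^8\rangle_Q\le C$ at all times. The Cauchy–Schwarz inequality gives

$$
\langle u^2\,\mathbf 1_{U\ge2r_0}\rangle_Q\le C\epsilon^{-4}(\epsilon^8)^{1/2}=C .
$$

Adding the two contributions yields $\langle u^2\rangle_Q\le C$, and hence Eq. (22).
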